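\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\A{{\mathbb A}} \def\C{{\mathbb C}} \def\D{{\mathbb D}}
\def\P{{\mathbb P}} \def\Q{{\mathbb Q}} \def\R{{\mathbb R}}
\def\Z{{\mathbb Z}} \def\Gm{{\mathbb G}_m} \def\bQ{\overline{\Q}}
\def\JE{{\mathbb{JE}}} \def\sje{{\mathcal{JE}}}
\def\sB{{\mathcal B}} \def\sC{{\mathcal C}} \def\sK{{\mathcal K}}
\def\sN{{\mathcal N}} \def\sO{{\mathcal O}} \def\sW{{\mathcal W}}
\def\sX{{\mathcal X}}
\def\ev{\operatorname{ev}} \def\td{\operatorname{td}}
\def\ord{\operatorname{ord}} \def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}

\begin{document}
\title{The Noether--Lefschetz loci of elliptic surfaces\\ are irreducible}
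\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to\P^1$ be a complex Jacobian elliptic surface of geometric genus
$h\ge1$ whose singular fibres are irreducible and nodal. Its sections
correspond to the integral classes in $H^{1,1}_{prim}(X)$. Cox showed that
the surfaces with a non-zero section form a dense countable union of
subvarieties of codimension $h$ in moduli.

We determine these subvarieties. For each integer $m\ge h+1$ the surfaces
with a primitive section of height $2m$ form exactly one irreducible
component, and there are no other components. The monodromy group of this
component is the whole stabilizer of the class of the section in
$O^+(H^2_{prim}(X,\Z))$, so that the Hodge locus of an integral class is
irreducible or empty even in the space of marked surfaces. For $h=1$ these
statements follow from the Torelli theorem and the surjectivity of the
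period map. They persist for all $h$, although the period map is then far
from dominant. As an application we find all the real classes that are of
type $(1,1)$ on some marked surface.
\end{abstract}
AMS classification: 14J27, 14C30, 14D05, 32G20.

\section{Review of results on sections}

We work over $\C$. A \emph{nodal surface of degree} $d\ge1$ is a Jacobian
elliptic surface $X\to\P^1$ with $12d$ singular fibres, each irreducible
with one node. Its geometric genus is $h=d-1$, and these surfaces form a
smooth stack $\sje$ of dimension $N=10d-2$. Write $O$ for the zero section
and $F$ for a fibre. Then
$$H^2_{prim}(X,\Z)=\langle O,F\rangle^\perp\cong F^\perp/\Z F\cong
\Lambda:=U^{2h}\perp E_8(-1)^d .$$
The map $P\mapsto\gamma_P=P-O-(d+P\cdot O)F$ identifies the Mordell--Weil
group with the group of integral classes in $H^{1,1}_{prim}(X)$ \cite{Sh}.
For $P\ne O$ the \emph{height} $-\gamma_P^2$ equals $2m$, where
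\begin{equation}\label{gap}
m=d+P\cdot O\ge d .
\end{equation}
Let $\sN_{d,m}$ be the stack of pairs $(X,P)$ where $X$ is a nodal surface
of degree $d$ and $P$ is a primitive (that is, indivisible) section of
height $2m$.

For $h\ge1$ fix an orientation of the maximal positive subspaces of
$\Lambda_\R$. It selects a connected period domain $\D$ and a subgroup
$O^+(\Lambda)$ of index $2$ in $O(\Lambda)$. Let $\JE$ be the space of
nodal surfaces with a marking that respects the orientation. For
$\gamma\in\Lambda_\R$ let $\D_\gamma\subset\D$ be the locus where $\gamma$
is of type $(1,1)$. Its inverse image $Z_\gamma\subset\JE$ is the
\emph{Hodge locus} of $\gamma$.

The period map is generically injective \cite{Ch}. Shepherd-Barron has
computed its derivative \cite{SB1} and found a differential equation for
the periods of the $(1,1)$ classes \cite{SB2}. Our concern is a global
question about its image: which of the $\D_\gamma$ does it meet, and in how
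many pieces? For K3 surfaces the answer is classical.

\begin{proposition}\label{K3}
$\sN_{2,m}$ has at most one irreducible component.
\end{proposition}
\begin{proof}
By the Torelli theorem and the surjectivity of the period map \cite{H},
the coarse moduli space of Jacobian elliptic K3 surfaces is
$O^+(\Lambda)\backslash\D$. By Eichler's criterion
\cite[Prop.~3.3]{GHS} the primitive vectors $\gamma$ with $\gamma^2=-2m$
form one $O^+(\Lambda)$-orbit. So the coarse space of $\sN_{2,m}$ is the
complement of an analytic subset in a quotient of the connected manifold
$\D_\gamma$.
\end{proof}

For $h\ge2$ Cox \cite{Co} proved that the surfaces of positive rank form a
dense locus of dimension $9d-1$. Kloosterman \cite{Kl} computed the
dimensions of the loci of higher Picard number, Greer \cite{G} related
Noether--Lefschetz numbers to modular forms, and Park \cite{P} used
\cite{SB1} to construct dense sets of smooth points on stacks of surfaces
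with several sections. These results do not determine the irreducible
components. We do that in Theorem~\ref{irr}, and compute the monodromy in
Theorem~\ref{mon}.

A pair $(X,P)$ is a rational curve on the universal elliptic curve. The
plan of breaking a rational curve into a tree of minimal free curves and
rearranging the tree is taken from \cite{HRS} and \cite{T}. Here the target
is a stack, the covers of its zero section have excess dimension, and
infinitely many curve classes have the same anticanonical degree. So we
replace bend-and-break by an argument in the affine space of Weierstrass
equations, and we make the rearrangements by means of
Proposition~\ref{K3}.

For a complex point $p$ of a scheme over $\bQ$, write $\td(p)$ for the
transcendence degree of its field of definition. This is the dimension of
its closure over $\bQ$, and we call $p$ a \emph{generic} point of that
closure. The generic points of a variety are conjugate under
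$\Aut(\C/\bQ)$ and dense in the Euclidean topology. An \emph{arc} in a
variety $S$ is a morphism to $S$ from the complement of a point $\sigma=0$
in a smooth algebraic curve. If $S\to V$ is dominant then every point of
$V$ is the limit of the image of an arc in $S$.

\section{Moduli}

Let $Y\to\A^2$ be the family of projective cubics
$$y^2=4x^3-g_4x-g_6,$$
with zero section $O$ and discriminant $\Delta=g_4^3-27g_6^2$. It is a
smooth threefold, $\Gm$ acts on $x,y,g_4,g_6$ with weights $2,3,4,6$, and
$dg_4\wedge dg_6\wedge dx/y$ is a nowhere vanishing $3$-form of weight $9$.

A line bundle $L$ on a curve $C$ gives a bundle $Y_L\to C$ with fibre $Y$.
A section $s=(w,P)$ of $Y_L$ consists of \emph{Weierstrass data}
$w=(g_4,g_6)\in H^0(L^4)\oplus H^0(L^6)$ and a section $P$ of the
fibration defined by $w$. Let $T_s$ be the pull back by $s$ of the
relative tangent bundle of $Y_L\to C$. It has rank $3$ and determinant
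$L^9$.

For $(C,L)=(\P^1,\sO(d))$ let $W_d$ be the vector space of Weierstrass
data, of dimension $10d+2$, and let $S_d$ be the scheme of sections $s$
with $\Delta\not\equiv0$ and $P\ne O$. It is locally of finite type,
defined over $\Q$, and acted on by $GL_2$. Fix a co-ordinate $t$ on $\P^1$
and define $\ev:S_d\to Y$ by $\ev(s)=s(0)$. Say that $s$ is \emph{free} if
$T_s$ is globally generated and \emph{nodal} if the zeros of $\Delta$ are
simple. By the Mordell--Weil theorem the fibre of $S_d\to W_d$ over $w$
has dimension at most $1$, and is countable if the $j$-invariant of $w$ is
not constant.

\begin{lemma}\label{dom}
Suppose that $Z\subseteq S_d$ is an irreducible $GL_2$-stable subvariety
and that $\dim Z>7d+2$. Then $\ev:Z\to Y$ is dominant and the general
member of $Z$ is free.
\end{lemma}
\begin{proof}
If $\ev$ is dominant then for general $s\in Z$ the bundle $T_s$ is
generated by global sections at one point of $\P^1$, and so everywhere.
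Suppose then that $Y'=\overline{\ev(Z)}\ne Y$. The data $w$ with constant
$j$ form a set of dimension $6d+1$, so the general member of $Z$ has
non-constant $j$. Every member of $Z$ takes all its values in $Y'$. So
$Y'$ is a $\Gm$-stable surface, different from $O$, that dominates $\A^2$.

Let $\widetilde Y'$ be an equivariant resolution. It is enough to find a
non-zero regular $2$-form on $\widetilde Y'$ of weight $a\le7$. Indeed,
the general member of $Z$ lifts to $\widetilde Y'$ and these lifts
dominate $\widetilde Y'$. The normal bundle of a general lift is then
globally generated, of rank $2$ and of degree at most $ad$, which gives
$\dim Z\le7d+2$.

If $Y'$ is defined by $y=0$, take $dx\wedge dg_4$. Otherwise $g_4/y$ is a
rational function of weight $1$, so that $Y'$ is equivariantly birational
to $\Gm\times B$ for a curve $B$, and $B\cong\P^1$ by L\"uroth's theorem.
The elliptic curve over $\C(Y')$ descends to one over $\C(B)$ with
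non-constant $j$. Let $(L_0,G_4,G_6)$ be its minimal Weierstrass data.
Then $g_i=\rho^iG_i$, where $\rho$ is a rational section of weight $1$ of
the pull back of $L_0^{-1}$. For $b\in B$ put
$$\alpha_b=\min(\tfrac14\ord_bG_4,\ \tfrac16\ord_bG_6)\in
\{0,\tfrac16,\tfrac14,\tfrac13,\tfrac12,\tfrac23,\tfrac34,\tfrac56\},$$
and for $a>0$ put
$M_a=\Omega^1_B\otimes L_0^a(-\sum_b\lfloor a\alpha_b\rfloor b)$.

A non-zero $\theta\in H^0(B,M_a)$ gives a rational $2$-form
$\rho^a\theta\wedge d\rho/\rho$ of weight $a$. To see that it is regular,
let $v$ be the valuation of a prime divisor on $\widetilde Y'$. If the
divisor dominates $B$ then $v(\rho)\ge0$ and there is no pole. Suppose
that it lies over $b$, and let $z$ be a co-ordinate at $b$. Since
$v(g_i)\ge0$ we have $v(\rho)\ge-\alpha_bv(z)$. The form is a unit times
$\rho^az^e\,d\log z\wedge d\log\rho$, where $e=\ord_b\theta+1>a\alpha_b$.
So $v(\rho^az^e)>0$, and again there is no pole.

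If $\alpha_b>0$ then
$\lfloor5\alpha_b\rfloor+\lfloor7\alpha_b\rfloor=12\alpha_b-1$, and the
discriminant vanishes to order at least $12\alpha_b$ at $b$. Therefore
$\deg M_5+\deg M_7\ge n-4$, where $n$ is the number of singular fibres
over $B$. Since $j$ is not constant, $n\ge3$. So $M_5$ or $M_7$ has a
non-zero section.
\end{proof}

In particular we recover Cox's dimension count.

\begin{proposition}\label{dim}
\emph{(1)} The non-free locus in $S_d$ has dimension at most $7d+2$.

\emph{(2)} Every irreducible component of $S_d$ has dimension $9d+3$, and
its general member is free and nodal.

\emph{(3)} Suppose that $Y_0\subsetneq Y$ is closed and $\Gm$-stable. Then
$\dim\ev^{-1}(Y_0)\le9d+2$. If $\dim Y_0\le1$ then
$\dim\ev^{-1}(Y_0)\le9d+1$.
\end{proposition}
\begin{proof}
(1) follows from Lemma~\ref{dom}. Every component has dimension at least
$\chi(T_s)=9d+3$. So its general member is free, $H^1(T_s)=0$, and the
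dimension is $9d+3$. The evaluation $\P^1\times S_d\to Y_L$ is smooth
along the free locus. Hence the general member misses any given subset of
codimension $2$ \cite[II.3.7]{Ko} and, by generic smoothness, is
transverse to the reduced divisor $\Delta=0$. This proves (2) and the
first part of (3).

Now suppose that $\dim Y_0\le1$ and that $Z$ is a component of
$\ev^{-1}(Y_0)$ of dimension $9d+2$. Every member of $GL_2\cdot Z$ meets
$Y_0$, so that $GL_2\cdot Z$ is not dense in a component of $S_d$. Then
$Z$ is $GL_2$-stable, which contradicts Lemma~\ref{dom}.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{ext}
Suppose that $\sX\to\sC$ is a Weierstrass fibration over a normal surface,
that $P$ is a rational section, and that at $c\in\sC$ either

\emph{(1)} $\sC$ is smooth and $\Delta$ has multiplicity at most $1$, or

\emph{(2)} $\sC$ has a singularity of type $A_n$ and $\Delta(c)\ne0$.

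\noindent Then $P$ is regular at $c$ and $P(c)$ is a smooth point of its
fibre.
\end{lemma}
\begin{proof}
In case (1) we can shrink $\sC$ so that $\sX$ is smooth. The closure
$\overline P$ is then a Cartier divisor of degree $1$ on the fibres, and
the direct image of $\sO(\overline P)$ is a line bundle whose formation
commutes with base change. So the set of points whose fibre lies in
$\overline P$ is a divisor in $\sC$. It is empty, because $\overline P$ is
irreducible. Thus $\overline P\to\sC$ is finite and birational, and so is
an isomorphism. A morphism of smooth varieties is smooth along any
section.

In case (2), $P$ is regular on the minimal resolution, by (1). It is
constant on the exceptional curves, which are rational, and so it
descends.
\end{proof}

\section{Trees}

A \emph{tree} is a triple $f=(C,L,s)$ where $C$ is a connected nodal
projective curve of arithmetic genus $0$, $L$ has positive degree on each
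component of $C$, and $s$ is a section of $Y_L$ that is free and nodal on
each component and has $\Delta\ne0$ at the nodes of $C$. (Freeness implies
that $P\ne O$ on each component.) Its \emph{type} is $(d,m)$, where
$d=\deg L$ and $m=d+\deg P^*\sO(O)$.

For every smooth point $p\in C$ we have $H^1(C,T_s(-p))=0$. As usual
\cite[II.7]{Ko}, it follows that the stack $\sK$ of trees is smooth and
that the nodes can be smoothed independently. The strata where the dual
graph is fixed are smooth. On each of them the evaluation at a marked
point is a smooth morphism to the quotient stack $[Y/\Gm]$. By an
\emph{equisingular deformation} of $f$ we mean a tree in the same
connected stratum.

Write $f\sim f'$ if $f$ and $f'$ lie in the same connected component of
$\sK$. By Proposition~\ref{dim} the equivalence classes of degree $d$
correspond to the irreducible components of $S_d$.

Multiplication by $n\ge1$ is \'etale on the smooth locus of $Y\to\A^2$,
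and the values of a tree lie in that locus. So replacing $P$ by $nP$ does
not change $T_s$, and defines an \'etale endomorphism $f\mapsto nf$ of
$\sK$. The \emph{divisibility} of $f$ is the largest $n$ such that $f=ng$
for some tree $g$. Say that $f$ is \emph{primitive} if $n=1$. A tree that
has a primitive component is primitive.

\begin{lemma}\label{div}
Equivalent trees have the same type and the same divisibility.
\end{lemma}
\begin{proof}
The type is locally constant, and $n\sK$ is open in $\sK$. A point in the
closure of $n\sK$ is the limit of an arc of irreducible trees in $n\sK$.
After a base change we have $P=nQ$, where $Q$ is a rational section over
the total space of the base curves. By Lemma~\ref{ext} $Q$ is regular. So
$n\sK$ is closed.
\end{proof}

\begin{lemma}\label{move}
Suppose that $f$ is formed by attaching trees $f_1,\ldots,f_k$ to a tree
$g$, and that $g'\sim g$. Choose $k$ irreducible components of $g'$, not
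necessarily distinct. Then $f$ is equivalent to a tree formed by attaching
equisingular deformations of the $f_i$ to the chosen components of an
equisingular deformation of $g'$.
\end{lemma}
\begin{proof}
Let $\sB_i$ be the connected stratum of pointed trees that contains $f_i$
with its point of attachment. There is a dense open substack $\Omega$ of
$[Y/\Gm]$ which is a variety, on which $\Delta\ne0$, and over which each
evaluation $\sB_i\to[Y/\Gm]$ is a smooth surjection with connected fibres
followed by a finite \'etale cover. After a small deformation, the values
of $f$ at the points of attachment lie in $\Omega$.

The $k$-pointed trees that are equivalent to $g$ and have their marked
values in $\Omega$ form a dense open substack of a smooth connected stack.
It meets every stratum, since evaluation is smooth on the strata. So it
contains a path from $g$ to an equisingular deformation of $g'$ with
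marked points on the chosen components. By the choice of $\Omega$, each of
the $k$ resulting paths in $\Omega$ lifts, after reparametrization, to a
path in $\sB_i$ that starts at $f_i$. Glueing gives the required path in
$\sK$.
\end{proof}

A \emph{root tree} is a tree of type $(1,1)$. Its section is disjoint from
$O$. So root trees are parametrized by a dense open subset of the vector
space of triples $(x,y,g_4)$ of polynomials of degrees at most $2,3,4$.

\begin{lemma}\label{root}
\emph{(1)} If $m\ge d\ge1$ then there is a primitive tree of type $(d,m)$
formed from a primitive tree of degree $1$ and $d-1$ root trees.

\emph{(2)} If $g\sim g'$, and $f$ and $f'$ are formed by attaching one
root tree to $g$ and to $g'$, then $f\sim f'$.
\end{lemma}
\begin{proof}
(1) Write $2(m-d+1)=1+a_1^2+\cdots+a_4^2$. Then
\begin{equation}\label{alpha}
\alpha=(1,a_1,a_2,a_3,a_4,0,0,0)\in D_8\subset E_8
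\end{equation}
is primitive in $E_8$. It is the class of a section of a general rational
elliptic surface, which is a primitive tree of type $(1,m-d+1)$. Since the
evaluation maps are dominant, root trees can be attached to it at general
points.

(2) Evaluation is linear in $(x,y,g_4)$. So forgetting the attached root
tree is a smooth morphism, whose fibres are connected or empty, to the
irreducible stack of pointed trees equivalent to $g$. Its source is
therefore connected.
\end{proof}

\section{Degeneration}

Say that an irreducible component $S$ of $S_d$ \emph{splits} if the
corresponding component of $\sK$ contains a reducible tree.

\begin{theorem}\label{split}
If $d\ge2$ then every irreducible component $S$ of $S_d$ splits.
\end{theorem}

The proof uses two lemmas. The first says that it is enough to find a
degeneration that behaves well at three points, however bad it is
elsewhere.

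Write $d=d_1+d_2$ with $d_i\ge1$. Let $C_\epsilon\subset\P^1\times\P^1$ be
the curve $tu=\epsilon$ and put $L=\sO(d_1,d_2)$. The curve $C_0$ is the
union of a line $C'$ with co-ordinate $t$ and a line $C''$ with
co-ordinate $u$. For every $\epsilon$ the monomials
$1,t,\ldots,t^{nd_1},u,\ldots,u^{nd_2}$ are a basis of
$H^0(C_\epsilon,L^n)$, so the Weierstrass data on these curves form a
vector bundle $\sW$ over the $\epsilon$-line. Since $S$ is $GL_2$-stable,
it makes sense to speak of members of $S$ on $C_\epsilon$ for
$\epsilon\ne0$.

Choose $a,b\in\Q^*$ and let $V(S)\subset\sW\times\A^2$ be the closure of
the set of points
$$(\epsilon,\ w,\ x\vert_{t=a},\ x\vert_{u=b}),$$
where $\epsilon\ne0$ and $(w,P)$ is a nodal member of $S$ on $C_\epsilon$
for which these two values of $x=x(P)$ are finite. This is an irreducible
variety of dimension $9d+4$, defined over $\bQ$. Call a point of $V(S)$
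\emph{good} if $\epsilon=0$ and $\Delta$ is non-zero at the node of $C_0$,
at $t=a$ and at $u=b$.

\begin{lemma}\label{good}
If $V(S)$ has a good point, for some choice of $d_1,d_2,a,b$, then $S$
splits.
\end{lemma}
\begin{proof}
Take a component of $V(S)\cap\{\epsilon=0\}$ through the good point and
let $v$ be a generic point of it. Then $v$ is good and $\td(v)=9d+3$.
Write $v$ as the limit of an arc of members of $S$. Over this arc the
curves $C_\epsilon$ form a normal surface, with at worst an $A_n$
singularity at the node of $C_0$. The rational section $P$ restricts to
sections over $C'$ and $C''$, which give sections $s_1$ and $s_2$ of
$Y_L$.

By Lemma~\ref{ext}, $P$ is regular at the node, at $t=a$ and at $u=b$. So
$s_1(0)=s_2(0)$, and the last two co-ordinates of $v$ are values of $x$ on
$s_1$ and $s_2$. As these are finite, $s_i\in S_{d_i}$. Moreover
$\td(s_1,s_2)\ge\td(v)=9d+3$.

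Let $Z$ be a component of $S_{d_1}\times_YS_{d_2}$ that contains
$(s_1,s_2)$. Let $Z_1$, $Z_2$ and $Y_0$ be the closures of its images in
$S_{d_1}$, $S_{d_2}$ and $Y$. Then $Y_0$ is $\Gm$-stable and
$$9d+3\le\dim Z\le\dim Z_1+\dim Z_2-\dim Y_0 .$$
If $\dim Y_0\le2$ then the right side is at most $9d+2$, by
Proposition~\ref{dim}(3). So $Y_0=Y$, $\dim Z_i=9d_i+3$, and $(s_1,s_2)$
is a generic point of $Z$. Each $s_i$ is therefore generic in a component
of $S_{d_i}$, and so is free and nodal. Now Lemma~\ref{ext} applies at
every point of $C_0$, and the arc converges in $\sK$ to a reducible tree.
\end{proof}

For $s'=(w',P')\in S_{d-1}$ and a non-zero linear form $\ell$ put
$\ell\cdot w'=(\ell^4g_4',\ell^6g_6')\in W_d$. Say that $(s',\ell)$ is a
\emph{limit of} $S$ if there is an arc $(w_\sigma,P_\sigma)$ of nodal
members of $S$ such that $w_\sigma\to\ell\cdot w'$ and, over the generic
point of $\P^1$, $P_\sigma\to(\ell^2x',\ell^3y')$. The set of limits of
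$S$ is stable under $GL_2$, under rescaling $\ell$, and under
$\Aut(\C/\bQ)$.

It is easy to make the equation non-minimal. The difficulty is to stop the
section from collapsing to $O$, and we do this by recording its values at
$d$ points.

\begin{lemma}\label{limit}
If $d\ge2$ then $S$ has a limit $(s',t)$ with $\td(s')\ge9d-7$.
\end{lemma}
\begin{proof}
Choose algebraically independent numbers $t_1,\ldots,t_d\in\C$ and let
$\kappa$ be the algebraic closure of $\Q(t_1,\ldots,t_d)$. Let
$V\subset W_d\times\A^d$ be the closure of the set of points
$(w,x(t_1),\ldots,x(t_d))$, where $(w,P)\in S$ is nodal and all the
$x(t_i)$ are finite. It is defined over $\kappa$ and irreducible of
dimension $9d+3$. It is stable under $\Gm$, which acts with positive
weights, and so it contains the origin.

The conditions $t^4\mid g_4$ and $t^6\mid g_6$ are ten linear equations.
They therefore cut out a non-empty subset of $V$ whose components have
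dimension at least $9d-7$. Let $(t\cdot w',\xi_1,\ldots,\xi_d)$ be a point
of one of these that is generic over $\kappa$, where $w'\in W_{d-1}$. Then
\begin{equation}\label{count}
\td(w',\xi_1,\ldots,\xi_d,t_1,\ldots,t_d)\ge10d-7 .
\end{equation}
Let $\Delta'$ be the discriminant of $w'$. If $\Delta'\equiv0$, or if $w'$
has constant $j$, then $\td(w')\le6(d-1)+1$ and the left side of
\eqref{count} is at most $8d-5$. This is impossible, so $w'$ has
non-constant $j$.

Let $J$ be the set of $i$ such that $t_i$ is a multiple zero of $\Delta'$.
A multiple zero at $t_i$ is a condition of codimension $2$ on the $1$-jet
of $w'$ at $t_i$. These $d$ jets can be prescribed independently, since
$2d\le4(d-1)+1$. So if $J=\{1,\ldots,d\}$ then the left side of
\eqref{count} is at most
$$(\dim W_{d-1}-2d)+d+d=10d-8 .$$
Hence some $i$ is not in $J$.

Write our point as the limit of an arc in $S$, and let
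$(t^2x',t^3y')$ be the limit of the section over the generic point of
$\P^1$. Then $P'=(x',y')$ is a section for $w'$, possibly $O$. For
$i\notin J$, Lemma~\ref{ext} gives $\xi_i=t_i^2x'(t_i)$. So $P'\ne O$ and
$s'=(w',P')$ lies in $S_{d-1}$.

The Mordell--Weil group of $w'$ is countable, so $P'$ is defined over the
algebraic closure of $\Q(w')$. Thus for $i\notin J$ the number $\xi_i$ is
algebraic over $\Q(w',t_i)$, while for $i\in J$ the number $t_i$ is
algebraic over $\Q(w')$. In either case the pair $(\xi_i,t_i)$ adds at
most $1$ to the transcendence degree. So \eqref{count} gives
$\td(w')\ge9d-7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{split}]
Every tree of degree $2$ is $ng$ for some primitive $g$. By
Proposition~\ref{K3} and Lemma~\ref{root}(1), $g$ is equivalent to a
reducible tree, and then so is $ng$. So suppose that $d\ge3$ and that the
theorem holds in degree $d-1$. Take $(s',t)$ as in Lemma~\ref{limit} and
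put $\Sigma=O\cup\{\Delta=0\}\subset Y$.

Suppose first that $s'(0)\notin\Sigma$. Take $(d_1,d_2)=(d-1,1)$ and make
the base change $\sigma=\epsilon^7$ on the arc. Transfer
$(w_\sigma,P_\sigma)$ to $C_\epsilon$ by means of the co-ordinate $t$, so
that $g_n$ is replaced by $t^{-n}g_n$. For $i<n$ the coefficient of $t^i$
in $g_n$ is divisible by $\epsilon^7$, and
$t^{i-n}=\epsilon^{i-n}u^{n-i}$. So the Weierstrass data converge in
$\sW$. The limit is $w'$ on $C'$ and the constant $w'(0)$ on $C''$. The
limit of the section on $C''$ is a map from a line to an elliptic curve,
and so is constant. By Lemma~\ref{ext} its value is $P'(0)\ne O$. Choose
$a$ with $s'(a)\notin\Sigma$ and take $b=1$. Then, by Lemma~\ref{ext}
again, the arc converges to a good point of $V(S)$.

Suppose instead that $s'(0)\in\Sigma$. The closure $Z$ of $s'$ over $\bQ$
then lies in $\ev^{-1}(\Sigma)$. It is not $GL_2$-stable, because the
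general value of $s'$ is not in $\Sigma$. So the closure $S'$ of
$GL_2\cdot Z$ has dimension at least $9d-6$ and is a component of
$S_{d-1}$. A generic translate of $s'$ is a generic point of $S'$. It
follows that every generic point $s$ of $S'$, and every translate of one,
has this property:
\begin{quote}
$(*)$\quad there is a limit $(s,\ell)$ of $S$ such that the value of $s$
at the zero of $\ell$ lies in $\Sigma$.
\end{quote}

By induction $S'$ splits. So its class contains a tree $f$ on $C_0$, with
degrees $d_1+d_2=d-1$, and we can assume that the value of $f$ at the node
is not in $\Sigma$. Since $H^1(C_0,T_s)=0$, $f$ deforms to the curves
$C_\epsilon$. As generic points are dense, there are members
$s_n=(w_n,P_n)$ of $S'$ on curves $C_{\epsilon_n}$ that have property
$(*)$ and converge to $f$.

Let $c_n\in C_{\epsilon_n}$ be the zero of the corresponding form
$\ell_n$. We can assume that $c_n\to c\in C_0$. The value of $f$ at $c$
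lies in $\Sigma$, so $c$ is not the node; say $c\in C'$. We can then take
$\ell_n=1-t/t(c_n)$, as a section of $\sO(1,0)$. These sections converge
to one whose only zero on $C_0$ is $c$. Choose $a$ and $b$ so that the
values of $f$ at $t=a$ and $u=b$ are not in $\Sigma$, and form $V(S)$ for
the degrees $(d_1+1,d_2)$. By $(*)$ and Lemma~\ref{ext} the points
$$(\epsilon_n,\ \ell_n\cdot w_n,\ \ell_n^2x_n\vert_{t=a},\
\ell_n^2x_n\vert_{u=b})$$
lie in $V(S)$ for large $n$. They converge to a good point.

In both cases $S$ splits, by Lemma~\ref{good}.
\end{proof}

\section{Irreducibility}

\begin{theorem}\label{irr}
Suppose that $d\ge2$. Then $\sN_{d,m}$ is empty if $m<d$. For every
$m\ge d$ it is non-empty and irreducible, of dimension $9d-1$.
\end{theorem}
\begin{proof}
The first statement is \eqref{gap}. The stack $\sN_{d,m}$ is the quotient
of an open subscheme of $S_d$ by the connected $4$-dimensional group
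$\Aut(\P^1,\sO(d))$. So, by Proposition~\ref{dim} and
Lemma~\ref{root}(1), it remains to show that all primitive trees of type
$(d,m)$ are equivalent. For $d=2$ this is Proposition~\ref{K3}. Suppose
that $d\ge3$, that it holds for $d-1$, and that $f$ is such a tree.

By Theorem~\ref{split} and Lemma~\ref{move}, applied repeatedly, $f$ is
equivalent to a tree with $d$ components of degree $1$. Let
$n_1,\ldots,n_d$ be the divisibilities of these components. Replace $f$ by
such a tree for which $\sum n_i$ is least.

Suppose that the $i$th and $j$th components meet. Write their union as
$ng$ with $g$ primitive, so that $n$ divides $n_i$ and $n_j$. By
Proposition~\ref{K3} and Lemma~\ref{root}(1), $g\sim g_1\cup g_2$, where
$g_1$ is primitive of degree $1$ and $g_2$ is a root tree. Then
$ng\sim ng_1\cup ng_2$. Lemmas~\ref{move} and \ref{div} now give a tree
equivalent to $f$ in which $n_i$ and $n_j$ are both replaced by $n$ and
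the other divisibilities are unchanged. By minimality $n_i=n_j=n$.

So all the $n_i$ have a common value $n$, and the union of any two
adjacent components is divisible by $n$. On each component there is only
one section $Q$ with $nQ=P$, since the Mordell--Weil group of a nodal
surface has no torsion. These sections therefore agree at every node, and
$f$ is divisible by $n$. Hence $n=1$.

Make the same replacement once more, this time attaching all the remaining
branches to $g_1$. The result is formed by attaching a root tree to a
primitive tree $f'$ of type $(d-1,m-1)$. By induction the class of $f'$
does not depend on $f$, and Lemma~\ref{root}(2) finishes the proof.
\end{proof}

\begin{remark}
The theorem is false for $d=1$. There the components correspond to the
orbits of the Weyl group on the primitive vectors of norm $2m$ in $E_8$,
and the number of these is unbounded.
\end{remark}

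\section{Monodromy}

A \emph{root} in an even non-degenerate lattice $K$ is a vector of square
$-2$. Let $R(K)$ be the set of roots $\delta$ with $\delta\cdot K=\Z$. We
regard any set of roots as a graph, two roots being adjacent if their
product is $\pm1$. An \emph{Ebeling configuration} is a set of six roots
$$r,\ r',\ r+e_1,\ r+e_2,\ r+e_3,\ r+e_4$$
where $(r,r')$, $(e_1,e_2)$ and $(e_3,e_4)$ are the standard bases of the
summands of a sublattice $A_2(-1)\perp U\perp U$. As in \cite{B} and
\cite{L}, we use the following theorem of Ebeling \cite{E}.

\begin{quote}
Suppose that a set $R$ of roots generates $K$, is a single orbit under the
group $\Gamma_R$ generated by the reflexions in its members, and contains
an Ebeling configuration. Then $R=R(K)$, and $\Gamma_R$ is the group of
all isometries that act trivially on $K^\vee/K$ and preserve the
orientation of the maximal positive subspaces.
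\end{quote}

Suppose that a set of roots is stable under its own reflexions, and that
$R$ is a connected component of it with more than one member. Then $R$ is
a single $\Gamma_R$-orbit. Indeed, if $\delta\in R$ then $-\delta\in R$,
so that the reflexion in $\delta$ preserves $R$; and adjacent roots are
conjugate.

\begin{theorem}\label{mon}
Suppose that $m\ge d\ge2$ and that $(X,P)$ is a general point of
$\sN_{d,m}$. Identify $H^2_{prim}(X,\Z)$ with $\Lambda$. Then the
monodromy group $G$ of the free locus of $\sN_{d,m}$ is the stabilizer of
$\gamma=\gamma_P$ in $O^+(\Lambda)$.
\end{theorem}
\begin{proof}
Enlarge $\sK$ to a stack $\sK^+$ by keeping the condition of freeness, but
replacing ``nodal'' by the condition that, over the smooth locus of $C$,
the Weierstrass surface have at most one singularity, an ordinary double
point not on $P$. Then $\sK^+$ is smooth, $\sK$ is dense in it, and nodes
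of $C$ can be smoothed as before. By freeness the values of $g_4$ and
$g_6$ at a given point of $C$ can be varied arbitrarily. So the locus
where there is a double point is a smooth divisor, and a transversal to it
is a Lefschetz degeneration.

Consider paths from $(X,P)$ that run through irreducible trees and end at
an irreducible member of this divisor. Each determines, up to sign, a
\emph{vanishing cycle}, which is a root in $K=\gamma^\perp$. The group $G$
permutes the vanishing cycles and contains the reflexions in them. We
prove by induction on $d$ that
\begin{quote}
$(**)$\quad $R(K)$ is connected, generates $K$, contains an Ebeling
configuration and consists of vanishing cycles.
\end{quote}
This is enough. For $G$ lies in the stabilizer of $\gamma$ in
$O^+(\Lambda)$, which acts faithfully on $K$ and trivially on $K^\vee/K$.
By Ebeling's theorem the stabilizer then lies in $\Gamma_{R(K)}$, and so
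in $G$.

\medskip
Suppose that $d=2$. By Eichler's criterion we can take $\gamma$ in one
summand $E_8(-1)$ of $\Lambda$, so that $K$ contains an Ebeling
configuration. Write $K=\langle e_1,e_2\rangle\perp K_1$. The roots
$r+ne_2$ and $r+e_i$ are all adjacent to $r'$. For $v\in K_1$ the root
$e_1+v-(1+v^2/2)e_2$ is adjacent to $r+(1-v\cdot r)e_2$. So the component
of $r'$ in the set of all roots generates $K$, and by Ebeling's theorem it
is $R(K)$.

Now take $\delta\in R(K)$. The lattice $\langle\gamma,\delta\rangle$ is
primitive in $\Lambda$ and its only roots are $\pm\delta$. So a very
general point of $\D_\gamma\cap\D_\delta$ is the period point of a K3
surface whose Weierstrass model has one ordinary double point, with a
section of class $\gamma$ that misses it. Such pairs have $16$ moduli,
while by Proposition~\ref{dim}(1) the non-free ones have at most $12$. So
we can take the pair to be in $\sK^+$. By the Torelli theorem, a general
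path in $\D_\gamma$ from the period point of $X$ to this point exhibits
$\delta$ as a vanishing cycle.

\medskip
Suppose that $d\ge3$. Take a general chain $f_1\cup f_2\cup f_3$ of three
irreducible trees, where $f_1$ has type $(d-2,d-2)$, $f_2$ has degree $1$
and class $\alpha$ as in \eqref{alpha}, and $f_3$ is a root tree. By
Theorem~\ref{irr} we can take $(X,P)$ to be a small smoothing of it. Let
$X^+$ and $X^-$ be the surfaces that smooth $f_1\cup f_2$ and
$f_2\cup f_3$. They have degrees $d-1$ and $2$ and carry primitive
sections. So $(**)$ holds for the corresponding lattices $K^\pm$.

Topologically, $X$ is the fibre sum of three surfaces. In its base there
are two circles $c^\pm$ that shrink to the nodes, and they bound a closed
annulus $A$. Let $D^\pm$ be the disc that is bounded by $c^\pm$ and
contains $A$. We choose the signs so that $X\vert_{D^\pm}$, with its two
sections, is the complement in $X^\pm$ of a neighbourhood of a smooth
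fibre. For a subset $B$ of the base let $\Lambda(B)$ be the image of
$H_2(X\vert_B,\Z)$ in $\Lambda=F^\perp/\Z F$. The group
$I^\pm=\Lambda(c^\pm)$ is generated by two tori, each the product of
$c^\pm$ and a loop in a fibre, and is orthogonal to $\Lambda(D^\pm)$. We
need three facts.

(a) $\Lambda(D^\pm)/I^\pm=H^2_{prim}(X^\pm,\Z)$ and
$\Lambda(A)/(I^++I^-)=E_8(-1)$, compatibly with intersection numbers and
with the linear form given by $P-O$. This is the homology sequence of the
complement of one or two fibres.

(b) $\Lambda=\Lambda(D^+)+\Lambda(D^-)$. Indeed, in each of the three
summands the singular fibres kill the first homology of a smooth fibre. So
$H_1(X\vert_A,\Z)=\Z$, and the boundary map
$H_2(X,\Z)\to H_1(X\vert_A,\Z)$ in the Mayer--Vietoris sequence is
intersection with $F$.

(c) $\Lambda\to\Hom(I^\pm,\Z)\cong\Z^2$ is surjective, because a loop in a
fibre over $c^\pm$ bounds on both sides of $c^\pm$. The monodromy
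$\tau^\pm\in G$ around the locus where $c^\pm$ shrinks is
$z\mapsto z+(z\cdot u)v-(z\cdot v)u$, for a basis $(u,v)$ of $I^\pm$
\cite{Cl}.

Every $\delta\in R(K^\pm)$ lifts to a vanishing cycle of $X$ in
$\Lambda(D^\pm)$. To see this, take a path from $X^\pm$ along which
$\delta$ vanishes and carry the point of attachment along it. We can
arrange that the value at that point stays in the open set $\Omega$ of
Lemma~\ref{move}; at the end of the path this is possible by
Lemma~\ref{dom}. Drag the third component along, as in the proof of
Lemma~\ref{move}, and then smooth the node along the whole path.

These lifts have the same intersection numbers as their images. So the
lifts of $R(K^+)$ form a connected set, as do those of $R(K^-)$, and they
include an Ebeling configuration. The vector $\alpha$ is orthogonal to two
adjacent roots in $E_8(-1)$. Represent them by $\beta,\beta'\in\Lambda(A)$;
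their images lie in both $R(K^+)$ and $R(K^-)$. So our lifts include
vanishing cycles $\beta^+\in\beta+I^+$ and $\beta^-\in\beta'+I^-$, and
these are adjacent. Therefore all the lifts lie in one component $R$ of
the set of vanishing cycles. Since $\tau^\pm$ fixes $\beta^+$, it
preserves $R$.

Let $M\subseteq K$ be the span of $R$. As $\alpha$ is primitive, (a) gives
$\lambda\in\Lambda(A)$ with $\lambda\cdot\gamma=1$. By subtracting
multiples of $\lambda$ we deduce from (b) that $K$ is the sum of the two
groups $K\cap\Lambda(D^\pm)$, and from (c) that $K\to\Hom(I^\pm,\Z)$ is
surjective. Since $R(K^\pm)$ generates $K^\pm$, the first statement gives
$$K=M+I^++I^- .$$
Since $I^++I^-$ is isotropic, the second then shows that
$M\to\Hom(I^\pm,\Z)$ is surjective. So $I^\pm=(\tau^\pm-1)M\subseteq M$,
and $M=K$. By Ebeling's theorem $R=R(K)$, and $(**)$ is proved.
\end{proof}

\section{Hodge loci}

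Assume throughout this section that $h\ge1$.

\begin{corollary}\label{hodge}
Suppose that $\gamma\in\Lambda$ is primitive. If $\gamma^2>-2(h+1)$ then
$Z_\gamma$ is empty. Otherwise $Z_\gamma$ is a non-empty irreducible
analytic subset of $\JE$ of codimension $h$.
\end{corollary}
\begin{proof}
Put $\gamma^2=-2m$. By Eichler's criterion $Z_\gamma\to\sN_{d,m}$ is a
torsor under the stabilizer of $\gamma$ in $O^+(\Lambda)$. The free locus
of $\sN_{d,m}$ is smooth and dense. For $m\ge d$ its inverse image is
connected, by Theorems~\ref{irr} and \ref{mon}.
\end{proof}

\begin{corollary}
The locus of surfaces of positive Mordell--Weil rank in $\sje$ has exactly
one irreducible component for each integer $m\ge h+1$, and no others. At a
very general point of this component the Mordell--Weil group is generated
by one section, of height $2m$.
\end{corollary}
\begin{proof}
The locus is the union of the images of the $\sN_{d,m}$. These are closed,
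by Lemma~\ref{ext}, and irreducible of dimension $9d-1$. At a very general
point of $\sN_{d,m}$ the Hodge classes in $K_\Q$ form a proper $G$-stable
subspace. By $(**)$ the group $G$ contains the reflexions in a connected
spanning set of roots, and so acts irreducibly on $K_\Q$. Hence that
subspace is zero and $P$ generates the Mordell--Weil group. In particular,
different values of $m$ give different components.
\end{proof}

Corollary~\ref{hodge} is analogous to the connectedness of isoperiodic
sets of abelian differentials, proved by Calsamiglia, Deroin and
Francaviglia \cite{CDF}. The next result is the analogue of Haupt's
theorem on the periods of those differentials. The idea of deducing such a
statement from Ratner's theorem is due to Kapovich \cite{Ka}.

\begin{corollary}
A non-zero class $\gamma\in\Lambda_\R$ is of type $(1,1)$ on some marked
nodal surface if and only if $\gamma^2<0$ and $\gamma$ is not a real
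multiple of a vector $v\in\Lambda$ with $v^2>-2(h+1)$.
\end{corollary}
\begin{proof}
The conditions are necessary, by the Hodge index theorem and \eqref{gap}.
If $\R\gamma$ is a rational line then they are sufficient, by
Corollary~\ref{hodge}.

Choose a primitive $\gamma_0\in\Lambda$ with $Z_{\gamma_0}\ne\emptyset$.
Locally $Z_{\gamma_0}$ is defined by $h$ holomorphic equations and has
codimension $h$, so these equations have an isolated zero on a general
$h$-dimensional slice. Such a zero persists when $\gamma_0$ is perturbed
in $\Lambda_\R$. So the set of $\gamma$ with $Z_\gamma\ne\emptyset$
contains a non-empty open set, and it is stable under $\R^*$ and
$O^+(\Lambda)$.

Now suppose that $\gamma^2<0$ and that $\R\gamma$ is not rational. The
connected stabilizer $SO(2h,N-1)^0$ of $\gamma$ is generated by unipotent
elements and is a maximal connected subgroup of $SO(2h,N)^0$. By Ratner's
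theorem on orbit closures \cite{R}, either it meets $O^+(\Lambda)$ in a
lattice or $O^+(\Lambda)\gamma$ is dense in the quadric $z^2=\gamma^2$. In
the first case $\R\gamma$ would be rational, by Borel's density theorem.
So the orbit is dense, and $Z_\gamma\ne\emptyset$.
\end{proof}

\begin{remark}
We have treated one section at a time, and only over $\P^1$. The
corresponding questions for Mordell--Weil lattices of higher rank and for
bases of positive genus are not settled here.
\end{remark}

\end{document}
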